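# A short proof of the uniform Kramers law for the Allen–Cahn spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooks and Di Gesù proved a Kramers formula with relative error $O(h)$ for the spectral gap of the stochastic Allen–Cahn equation on a short circle. They also proved it uniformly for the lattice approximations, together with a uniform lower bound on the next eigenvalue. We give a short proof of all three statements. Conditioning on the spatial mean of the field reduces the problem to a one-dimensional Hardy inequality and one-dimensional Laplace integrals. The only high-dimensional tool is the Brascamp–Lieb variance inequality.

## 1. Introduction

Fix $\mu>1$ and put $W(t)=\frac14(t^2-1)^2$. The noise strength is $h>0$.

**The lattice model.** For $N\in\mathbb N$ and $x\in\mathbb R^N$, with $x_{N+1}=x_1$, let
$$
V_N(x)=\sum_{k=1}^N W(x_k)+\frac{\mu}{8\sin^2(\pi/N)}\sum_{k=1}^N(x_k-x_{k+1})^2 .
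$$
The second term is omitted when $N=1$. Let $\nu$ be the probability measure proportional to $e^{-V_N/(hN)}dx$. The test functions are the $f\in C_b^\infty(\mathbb R^N)$, and $\mathcal E(f)=hN\int|\nabla f|^2d\nu$. Put
$$
p(N)=\frac1\pi\left|\frac{\det\operatorname{Hess}V_N(1,\dots,1)}{\det\operatorname{Hess}V_N(0)}\right|^{1/2}.
$$

**The continuum model ($N=\infty$).** Let $\mathbb T=\mathbb R/\mathbb Z$ and $Kx=-\frac{\mu}{4\pi^2}x''$, and fix $m>0$. Let $\gamma_h$ be the centred Gaussian measure on $L^2(\mathbb T)$ with covariance $h(K+m)^{-1}$. Let $\nu$ be the probability measure proportional to $e^{-U/h}\gamma_h$, where
$$
U(x)=\int_{\mathbb T}\Big(\tfrac14x^4-\tfrac{m+1}2x^2\Big)+\tfrac14 .
$$
The test functions are the cylinder functions $f(x)=\varphi(\langle x,y_1\rangle,\dots,\langle x,y_l\rangle)$, with $\varphi\in C_b^\infty(\mathbb R^l)$ and $y_i\in L^2(\mathbb T)$. The form is $\mathcal E(f)=h\int\|Df\|_{L^2(\mathbb T)}^2d\nu$. Put
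$$
p(\infty)=\frac{\sinh(\pi\sqrt{2/\mu})}{\pi\sin(\pi/\sqrt\mu)} .
$$

In both models, define
$$
\lambda^{(j)}_{h,N}=\inf_{\dim L=j+1}\ \sup_{0\ne f\in L}\frac{\mathcal E(f)}{\int f^2d\nu},
$$
where $L$ runs over linear spaces of test functions. Then $\lambda^{(0)}_{h,N}=0$, and $\lambda^{(1)}_{h,N}=\inf_f\mathcal E(f)/\operatorname{Var}_\nu f$ is the spectral gap.

**Theorem.** *There are $c,C,h_0>0$, depending only on $\mu$, such that for all $h\in(0,h_0]$ and all $N\in\mathbb N\cup\{\infty\}$,*
$$
\lambda^{(2)}_{h,N}\ge c
\qquad\text{and}\qquad
\left|\frac{\lambda^{(1)}_{h,N}}{p(N)\,e^{-1/(4h)}}-1\right|\le Ch .
$$

This contains the three main results of Brooks and Di Gesù [1, Theorems 2.1–2.3], with the same hypotheses and the same error term.

### Previous work

In fixed dimension, sharp asymptotics of this kind are due to Bovier, Gayrard and Klein [4] and to Helffer, Klein and Nier [5]. Menz and Schlichting [6] gave another approach.

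For the lattice model, Di Gesù and Le Peutrec [3] proved the upper bound on $\lambda^{(1)}_{h,N}$ uniformly in $N$. Using a quasimode and Laplace asymptotics in large dimension, they showed that the matching lower bound would follow from a uniform lower bound on $\lambda^{(2)}_{h,N}$.

Brooks and Di Gesù [1] proved that bound. They localise to four kinds of region: away from the constant fields, near the wells, near the saddle, and near the inflection points. The local estimates use ground state transformations, convex modifications of $V_N$, logarithmic Sobolev inequalities and the Nelson–Glimm–Segal (NGS) bound.

In 2026 the same authors [2] treated a much wider class of infinite-dimensional gradient systems, with relative error $O(h^{1/2})$. That proof combines localisation, a ground state transformation, the NGS bound, a large deviation estimate, an approximate eigenfunction and a Kato–Temple type inequality.

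### What is new

The contribution of this paper is the proof. We condition on the spatial mean $t$ of the field and show two things, uniformly in the dimension.

1. The law of $t$ has an explicit density, up to a factor $e^{O(h(1+t^2))}$ (Lemma 2).
2. Replacing a function by its conditional expectation increases its energy density by at most a factor $1+O(h(1+t^2))$ (Lemma 3).

Both facts come from one moment bound (Lemma 1). The second is precise enough to preserve the Kramers prefactor, so both eigenvalue estimates become one-dimensional. We need no partition of unity, ground state transformation, logarithmic Sobolev inequality, NGS bound, large deviation estimate or Kato–Temple argument. No result of [1, 2, 3] is used.

Several ingredients are borrowed. Splitting the field into its mean and a rescaled fluctuation is standard in capacity estimates for this model; see [7, 8]. The convexity of the energy in the mean-zero directions appears in [3] and is also used in [1]. Our test function for the upper bound is that of [3]. Estimating the derivative of a conditional expectation through a covariance is the basic step of the two-scale method of Grunewald, Otto, Villani and Westdickenberg [9]; see also [10].

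Besides textbook analysis, we use only the following result.

**Brascamp–Lieb inequality** [11, Theorem 4.1]. *Let $\Phi$ be a $C^2$ function on a finite-dimensional Euclidean space, with $\operatorname{Hess}\Phi\ge A$ everywhere for a fixed positive definite operator $A$. Under the probability measure proportional to $e^{-\Phi}$, every square-integrable $C^1$ function $f$ satisfies*
$$
\operatorname{Var}f\le \mathbb E\,\langle\nabla f,A^{-1}\nabla f\rangle. \tag{BL}
$$

## 2. A common finite-dimensional setting

We treat the lattice model and the Fourier truncations of the continuum model together. Let $(S,H,K)$ be one of the following.

* **Lattice.** $S=\mathbb Z/N\mathbb Z$, $H$ is the space of real functions on $S$, and
$$(Kx)_k=\frac{\mu}{4\sin^2(\pi/N)}(2x_k-x_{k+1}-x_{k-1}),$$
with $K=0$ if $N=1$.
* **Truncation.** $S=\mathbb T$, $H=H_n$ is the space of real trigonometric polynomials of degree at most $n$, and $Kx=-\frac{\mu}{4\pi^2}x''$.

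A bar denotes the average over $S$. We give $H$ the inner product $\langle x,y\rangle=\overline{xy}$. From now on, norms, gradients and Hessians refer to this inner product. Put
$$
V(x)=\overline{W(x)}+\tfrac12\langle x,Kx\rangle,\qquad
d\nu\propto e^{-V/h}dx,\qquad
\mathcal E(f)=h\int\|\nabla f\|^2d\nu .
$$
On the lattice $V=V_N/N$, and $\nu$ and $\mathcal E$ are exactly those of Section 1.

Let $Y=\{z\in H:\bar z=0\}$ and $A=(K-1)|_Y$. On the lattice, the eigenvalues of $K$ on $Y$ are
$$
\kappa_k=\kappa_{N-k}=\mu\,\frac{\sin^2(\pi k/N)}{\sin^2(\pi/N)},\qquad 1\le k<N .
$$
For $k\le N/2$ we have $\kappa_k\ge\mu$ and $\kappa_k\ge4\mu k^2/\pi^2$. Hence $\kappa_k-1\ge(1-\mu^{-1})\kappa_k\ge4(\mu-1)k^2/\pi^2$. For the truncation, the eigenvalues are $\mu k^2$ with $1\le k\le n$, each of multiplicity two, and they satisfy the same bound. In both cases, therefore,
$$
A>0,\qquad \|A^{-1}\|\le\operatorname{tr}A^{-1}\le T:=\frac{\pi^4}{12(\mu-1)} . \tag{1}
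$$

Throughout, $0<h\le1$. The constants $C$ and $h_0$, and those implicit in $O(\cdot)$, **depend only on $T$**. The value of $C$ may change from line to line. Define
$$
p=\frac{\sqrt2}{\pi}\det(1+3A^{-1})^{1/2},\qquad \Lambda=p\,e^{-1/(4h)},\qquad \sigma(x)=\operatorname{sgn}\bar x,
$$
and the test function
$$
f_h(x)=u(\bar x),\qquad u(t)=\sqrt{\frac{2}{\pi h}}\int_0^te^{-s^2/(2h)}ds .
$$

**Proposition.** *There are $C,h_0>0$ such that, for all $h\le h_0$ and $f\in C_b^\infty(H)$,*
$$
\operatorname{Var}_\nu f-\Big(\int f\sigma\,d\nu\Big)^2\le C\,\mathcal E(f), \tag{A}
$$
$$
\Lambda\operatorname{Var}_\nu f\le(1+Ch)\,\mathcal E(f), \tag{B}
$$
$$
\mathcal E(f_h)\le(1+Ch)\Lambda,\qquad \operatorname{Var}_\nu f_h\ge1-Ch. \tag{C}
$$

We prove the Proposition in Sections 3–5 and deduce the Theorem in Section 6.

## 3. Conditioning on the mean

Write $x=t+\sqrt h\,z$ with $t=\bar x\in\mathbb R$ and $z\in Y$. Expanding $W$ gives
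$$
\frac{V(x)}h=\frac{W(t)}h+\Phi_{t,\sqrt h}(z), \tag{2}
$$
where, for $t\in\mathbb R$ and $|\varepsilon|\le1$,
$$
\Phi_{t,\varepsilon}(z)=\tfrac12\langle z,Az\rangle+\tfrac32t^2\,\overline{z^2}+\varepsilon t\,\overline{z^3}+\tfrac14\varepsilon^2\,\overline{z^4}.
$$
For $v\in Y$,
$$
\langle v,\operatorname{Hess}\Phi_{t,\varepsilon}(z)\,v\rangle=\langle v,Av\rangle+3\,\overline{(t+\varepsilon z)^2v^2}\ \ge\ \langle v,Av\rangle .
$$
Thus (BL) holds for the probability measure on $Y$ proportional to $e^{-\Phi_{t,\varepsilon}}$. We write $\mathbb E_{t,\varepsilon}$ for its expectation.

Since $\Phi_{t,\varepsilon}$ and its gradient vanish at $0$, the Hessian bound also gives
$$
\Phi_{t,\varepsilon}(z)\ge\tfrac12\langle z,Az\rangle=\Phi_{0,0}(z). \tag{3}
$$
This justifies all differentiations under the integral sign below.

**Lemma 1 (moments).** *For $t\in\mathbb R$, $|\varepsilon|\le1$ and $k=2,3,4$, we have $\mathbb E_{t,\varepsilon}\big[(\overline{z^k})^2\big]\le C$. Consequently*
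$$
\mathbb E_{t,\varepsilon}\Big[(\partial_t\Phi)^2+(\partial_\varepsilon\Phi)^2+|\partial_\varepsilon^2\Phi|\Big]\le C(1+t^2). \tag{4}
$$

*Proof.* Let $(\varphi_j)$ be an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_j$. For $q\in S$ we have $z(q)=\langle e_q,z\rangle$, where $e_q=\sum_j\varphi_j(q)\varphi_j$.

Translations of $S$ act orthogonally on $Y$, commute with $A$ and preserve $\Phi_{t,\varepsilon}$. Therefore neither $\mathbb E_{t,\varepsilon}[z(q)]$ nor $\langle e_q,A^{-1}e_q\rangle=\sum_j\varphi_j(q)^2/\alpha_j$ depends on $q$. Averaging over $q$ gives
$$
\mathbb E_{t,\varepsilon}[z(q)]=0,\qquad \langle e_q,A^{-1}e_q\rangle=\operatorname{tr}A^{-1}\le T .
$$

Let $M_k=\mathbb E_{t,\varepsilon}[z(q)^k]$. Applying (BL) to $z(q)^k$ gives
$$
M_{2k}\le M_k^2+k^2TM_{2k-2}.
$$
Since $M_1=0$, we get $M_2\le T$. By Cauchy–Schwarz $M_k^2\le M_2M_{2k-2}$, so $M_{2k}\le(1+k^2)TM_{2k-2}$. This bounds $M_4$, $M_6$ and $M_8$. The first claim follows because $(\overline{z^k})^2\le\overline{z^{2k}}$.

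Estimate (4) now follows from
$$
\partial_t\Phi=3t\,\overline{z^2}+\varepsilon\,\overline{z^3},\qquad
\partial_\varepsilon\Phi=t\,\overline{z^3}+\tfrac\varepsilon2\,\overline{z^4},\qquad
\partial_\varepsilon^2\Phi=\tfrac12\,\overline{z^4}. \qquad\square
$$

Define
$$
a_\varepsilon(t)=\frac{\int_Ye^{-\Phi_{t,\varepsilon}}dz}{\int_Ye^{-\Phi_{0,0}}dz},\qquad
a=a_{\sqrt h},\qquad
b(t)=a_0(t)=\det(1+3t^2A^{-1})^{-1/2}.
$$
By (3), $0<a_\varepsilon\le1$. The substitution $z\mapsto-z$ shows that $a_\varepsilon(t)$ is even in $t$ and even in $\varepsilon$.

By (2), the law of $\bar x$ under $\nu$ has the even density
$$
\rho(t)=\frac1Z\,a(t)\,e^{-W(t)/h},\qquad Z=\int_{\mathbb R}a\,e^{-W/h}dt .
$$
The conditional expectation given $\bar x=t$ is $\mathbb E_t:=\mathbb E_{t,\sqrt h}$.

**Lemma 2 (the marginal).** *For all $t\in\mathbb R$,*
$$
|(\log a)'(t)|\le C(1+|t|),\qquad |\log a(t)-\log b(t)|\le Ch(1+t^2).
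$$

*Proof.* We have $(\log a)'=-\mathbb E_t[\partial_t\Phi]$, so (4) gives the first bound. Also by (4),
$$
|\partial_\varepsilon^2\log a_\varepsilon(t)|=\big|\operatorname{Var}_{t,\varepsilon}(\partial_\varepsilon\Phi)-\mathbb E_{t,\varepsilon}[\partial_\varepsilon^2\Phi]\big|\le C(1+t^2).
$$
The first $\varepsilon$-derivative of $\log a_\varepsilon(t)$ vanishes at $\varepsilon=0$ by evenness. Taylor's formula on $[0,\sqrt h]$ gives the second bound. $\square$

For $f\in C_b^\infty(H)$, put $F(t,z)=f(t+\sqrt h\,z)$ and
$$
g(t)=\mathbb E_t[F],\qquad \Gamma(t)=\mathbb E_t\big[h(\partial_tF)^2+\|\nabla_zF\|^2\big].
$$
The constant function $1$ is a unit vector orthogonal to $Y$. Hence $h(\partial_tF)^2+\|\nabla_zF\|^2=h\|\nabla f\|^2$, and
$$
\mathcal E(f)=\int_{\mathbb R}\Gamma\rho\,dt. \tag{5}
$$

**Lemma 3 (conditional expectations).** *For all $t\in\mathbb R$,*
$$
\operatorname{Var}_tF\le T\,\Gamma(t),\qquad h\,g'(t)^2\le\big(1+Ch(1+t^2)\big)\,\Gamma(t).
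$$

*Proof.* By (BL) and (1), $\operatorname{Var}_tF\le T\,\mathbb E_t\|\nabla_zF\|^2$, which gives the first bound. Next,
$$
g'(t)=\mathbb E_t[\partial_tF]-\operatorname{Cov}_t(F,\partial_t\Phi).
$$
Estimate the covariance by Cauchy–Schwarz, using the variance bound just obtained and (4). This gives
$$
\sqrt h\,|g'(t)|\le\Big(\mathbb E_t\big[h(\partial_tF)^2\big]\Big)^{1/2}+\sqrt{Ch(1+t^2)}\,\Big(\mathbb E_t\|\nabla_zF\|^2\Big)^{1/2}.
$$
Cauchy–Schwarz in $\mathbb R^2$ gives the second bound. $\square$

## 4. Two estimates in one dimension

The weight in the following Hardy inequality will absorb the factor $1+t^2$ in Lemma 3.

**Lemma 4.** *For every $g\in C^1(\mathbb R)$,*
$$
\int_{\mathbb R}\big(g(t)-g(\operatorname{sgn}t)\big)^2\rho(t)\,dt\le Ch\int_{\mathbb R}\frac{g'(t)^2}{(1+|t|)^2}\,\rho(t)\,dt .
$$

*Proof.* By symmetry it suffices to treat the half-line $t\ge0$. Let $s$ lie between $1$ and $t$, and put $r=(1+s+t)|t-s|$. We claim that
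$$
4\big(W(t)-W(s)\big)=|t-s|\,(t+s)\,|t^2+s^2-2|\ \ge\ r^2/9 . \tag{6}
$$

* If $1\le s\le t$, then $t^2+s^2-2\ge t^2-s^2$. The product in (6) is therefore at least $(t+s)^2(t-s)^2\ge r^2/9$.
* If $0\le t\le s\le1$, then $2-t^2-s^2\ge2-t-s$. The numbers $t+s$ and $2-t-s$ are both at least $s-t$, and one of them is at least $1$. The product in (6) is therefore at least $(s-t)^2\ge r^2/9$.

By Lemma 2, $|\log a(t)-\log a(s)|\le Cr$. Together with (6) and $h\le1$, this gives
$$
\sqrt{\rho(t)/\rho(s)}\le e^{Cr-r^2/(72h)}\le Ce^{-r^2/(144h)} .
$$
Note also that $1+s\le2(1+\min(s,t))$ in both cases. Put $\omega(s)=|g'(s)|\sqrt{\rho(s)}/(1+s)$. From $g(t)-g(1)=\int_1^tg'(s)\,ds$ we obtain
$$
|g(t)-g(1)|\sqrt{\rho(t)}\le C\int_0^\infty k(s,t)\,\omega(s)\,ds,
$$
where
$$
k(s,t)=\big(1+\min(s,t)\big)\exp\Big(-\frac{(1+s+t)^2(t-s)^2}{144h}\Big).
$$
The kernel $k$ is symmetric, and
$$
\int_0^\infty k(s,t)\,ds\le(1+t)\int_{\mathbb R}e^{-(1+t)^2(t-s)^2/(144h)}ds=12\sqrt{\pi h}.
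$$
By Cauchy–Schwarz, $\big(\int k\omega\,ds\big)^2\le12\sqrt{\pi h}\int k\omega^2ds$. Integrating in $t$ and using the symmetry of $k$, we conclude that
$$
\int_0^\infty\big(g(t)-g(1)\big)^2\rho(t)\,dt\le Ch\int_0^\infty\omega(s)^2ds. \qquad\square
$$

**Lemma 5.** *We have $p=\sqrt2/(\pi b(1))\le C$, and*
$$
Z=2\sqrt{\pi h}\;b(1)\,\big(1+O(h)\big),\qquad
\int_{-1}^1\frac{dt}{4h\rho(t)}\le\frac{1+Ch}{\Lambda}.
$$

*Proof.* Since $W''(1)=2$ and $W''(0)=-1$, the classical Laplace method gives, for each fixed polynomial $\psi$,
$$
\int_0^\infty\psi\,e^{-W/h}dt=\sqrt{\pi h}\,\big(\psi(1)+O_\psi(h)\big), \tag{7}
$$
$$
\int_{-1}^1\psi\,e^{W/h}dt=\sqrt{2\pi h}\,e^{1/(4h)}\big(\psi(0)+O_\psi(h)\big). \tag{8}
$$
These integrals do not involve $H$ or $A$.

From $\log b(t)=-\frac12\sum_j\log(1+3t^2/\alpha_j)$ and (1) we get
$$
e^{-3Tt^2/2}\le b(t)\le1,\qquad |(\log b)'(t)|\le3T|t|,\qquad |(\log b)''(t)|\le3T .
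$$
In particular $b(1)\ge e^{-3T/2}$, so $p=\sqrt2/(\pi b(1))\le C$. Also $|b'(1)|\le C$ and $|b''(t)|\le C(1+t^2)$.

Since $a,b\le1$, we have $|a-b|\le|\log a-\log b|$. Lemma 2 and Taylor's formula therefore give, for $t\ge0$,
$$
\big|a(t)-b(1)-b'(1)(t-1)\big|\le C\big(h+(t-1)^2\big)(1+t^2).
$$
Insert this in $Z=2\int_0^\infty ae^{-W/h}dt$. Applying (7) with $\psi=1$, $t-1$, $1+t^2$ and $(t-1)^2(1+t^2)$ gives the formula for $Z$.

On $[-1,1]$, Lemma 2 and the lower bound on $b$ give $1/a(t)\le e^{C(h+t^2)}\le1+C(h+t^2)$. By (8) with $\psi=1$ and $t^2$,
$$
\int_{-1}^1\frac{dt}{4h\rho(t)}\le\frac Z{4h}\sqrt{2\pi h}\,e^{1/(4h)}(1+Ch)\le\frac{\pi b(1)}{\sqrt2}\,e^{1/(4h)}(1+Ch)=\frac{1+Ch}{\Lambda}. \qquad\square
$$

## 5. Proof of the Proposition

Let $f\in C_b^\infty(H)$, and let $F$, $g$ and $\Gamma$ be as in Section 3.

**Proof of (A).** Lemma 3 and $h\le1$ give $hg'(t)^2/(1+|t|)^2\le C\,\Gamma(t)$. Conditioning on $\bar x$, and then using Lemma 3, Lemma 4 and (5), we obtain
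$$
\|f-g(\sigma)\|_{L^2(\nu)}^2=\int(\operatorname{Var}_tF)\,\rho\,dt+\int\big(g(t)-g(\operatorname{sgn}t)\big)^2\rho\,dt\le C\,\mathcal E(f). \tag{9}
$$
Since $\rho$ is even, the functions $1$ and $\sigma$ are orthonormal in $L^2(\nu)$. The left side of (A) is the squared distance from $f$ to their span. The function
$$
g(\sigma)=\frac{g(1)+g(-1)}2+\beta\sigma,\qquad \beta:=\frac{g(1)-g(-1)}2,
$$
lies in that span. Hence (9) implies (A).

**Proof of (B).** On $[-1,1]$, Lemma 3 gives $hg'^2\le(1+Ch)\Gamma$. By Cauchy–Schwarz, (5) and Lemma 5,
$$
\beta^2=\frac14\Big(\int_{-1}^1g'\,dt\Big)^2\le\int_{-1}^1hg'^2\rho\,dt\int_{-1}^1\frac{dt}{4h\rho}\le\frac{1+Ch}{\Lambda}\,\mathcal E(f).
$$
The triangle inequality and (9) then give
$$
\sqrt{\Lambda\operatorname{Var}_\nu f}\le\sqrt\Lambda\,\Big(|\beta|+\|f-g(\sigma)\|_{L^2(\nu)}\Big)\le\big(1+Ch+C\sqrt\Lambda\big)\sqrt{\mathcal E(f)} .
$$
Since $\sqrt\Lambda\le Ce^{-1/(8h)}\le Ch$, this proves (B).

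**Proof of (C).** Choose $h_0$ so small that Lemma 5 gives $1/Z\le(1+Ch)/(2\sqrt{\pi h}\,b(1))$ for $h\le h_0$. Since $a\le1$ and $t^2+W(t)\ge\frac14+\frac12t^2$,
$$
\mathcal E(f_h)=h\int u'^2\rho\,dt\le\frac2{\pi Z}\int e^{-(t^2+W(t))/h}dt\le\frac{2\sqrt{2\pi h}}{\pi Z}\,e^{-1/(4h)}\le(1+Ch)\Lambda .
$$
The function $u$ is odd, so $f_h$ has mean zero. The Gaussian tail bound gives $1-u(t)^2\le2(1-|u(t)|)\le2e^{-t^2/(2h)}$. Since $\frac12t^2+W(t)=\frac14(1+t^4)$,
$$
1-\operatorname{Var}_\nu f_h=\int(1-u^2)\rho\,dt\le\frac2Z\int e^{-(1+t^4)/(4h)}dt\le Ch^{-1/4}e^{-1/(4h)}\le Ch. \qquad\square
$$

## 6. Proof of the Theorem

**Finite $N$.** Every three-dimensional space of test functions contains a nonzero $f$ orthogonal in $L^2(\nu)$ to $1$ and $\sigma$. For this $f$, (A) reads $\int f^2d\nu\le C\mathcal E(f)$. Hence $\lambda^{(2)}_{h,N}\ge1/C$.

After decreasing $h_0$ so that $Ch_0\le\frac12$, (B) and (C) give
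$$
\frac{\Lambda}{1+Ch}\le\lambda^{(1)}_{h,N}\le\frac{1+Ch}{1-Ch}\,\Lambda .
$$
The Euclidean Hessians of $V_N$ at $(1,\dots,1)$ and at $0$ are $K+2$ and $K-1$. They act on constants as $2$ and $-1$, and on $Y$ as $A+3$ and $A$. Thus $p=p(N)$, which proves the Theorem for finite $N$.

**$N=\infty$.** Fix $h\le h_0$. We pass to the limit in (A), (B) and (C) along the Fourier truncations. Write $\nu_n$ and $p_n$ for the measure and prefactor on $H_n$, and $\nu$ for the continuum measure. Let $P_n$ be the orthogonal projection of $L^2(\mathbb T)$ onto $H_n$.

By Euler's products for $\sin$ and $\sinh$,
$$
p_n=\frac{\sqrt2}\pi\prod_{k=1}^n\frac{1+2/(\mu k^2)}{1-1/(\mu k^2)}\ \longrightarrow\ p(\infty).
$$

Under $\gamma_h$, the law of $P_nx$ has density proportional to $e^{-\langle x,(K+m)x\rangle/(2h)}$ on $H_n$. On that space $U(x)+\frac12\langle x,(K+m)x\rangle=V(x)$. Therefore, for bounded measurable $\phi$,
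$$
\int\phi\,d\nu_n=\frac{\int\phi(P_nx)\,e^{-U(P_nx)/h}\,d\gamma_h(x)}{\int e^{-U(P_nx)/h}\,d\gamma_h(x)} . \tag{10}
$$
Moreover,
$$
\int\sum_{k\in\mathbb Z}(1+k^2)^{1/3}|\hat x(k)|^2\,d\gamma_h(x)=h\sum_{k\in\mathbb Z}\frac{(1+k^2)^{1/3}}{m+\mu k^2}<\infty .
$$
So, for $\gamma_h$-almost every $x$, we have $P_nx\to x$ in the Sobolev space $H^{1/3}(\mathbb T)$. This space embeds continuously in $L^4(\mathbb T)$, so $U(P_nx)\to U(x)<\infty$ almost surely.

Since $U$ is bounded below, dominated convergence in (10) gives $\int\phi\,d\nu_n\to\int\phi\,d\nu$ for every bounded continuous $\phi$ on $L^2(\mathbb T)$. The same holds for $\phi\sigma$, because $\sigma(P_nx)=\sigma(x)$.

Let $f$ be a cylinder function. Then $f$, $f^2$ and $\|Df\|^2$ are bounded and continuous. The restriction of $f$ to $H_n$ belongs to $C_b^\infty(H_n)$, and its gradient is $P_nDf$. We have $\|P_nDf\|\le\|Df\|$, with equality for the cylinder function $f_h(x)=u(\langle x,1\rangle)$.

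Apply the Proposition on $H_n$ and let $n\to\infty$. This gives (A), (B) and (C) for the continuum model, with the same constants and with $\Lambda=p(\infty)e^{-1/(4h)}$. The two eigenvalue estimates follow from these exactly as for finite $N$. $\blacksquare$

**Remark on scope.** The proof of the Proposition uses only that $K$ is symmetric, annihilates constants, commutes with translations and satisfies (1). It therefore applies unchanged to any family of such interactions with a common bound $T$. The positivity of $A$, which here is the hypothesis $\mu>1$ of [1], is essential to the method. We do not recover the more general energy landscapes and mobilities treated in [2].
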